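# HIDDEN SYMMETRIES OF SPECIAL GEOMETRY BEYOND THE HOMOGENEOUS SPACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We solve the conditions for hidden symmetries in special geometry without assuming homogeneity. A special quaternionic manifold has a hidden symmetry precisely when its prepotential is equivalent to a quadratic or a cubic one. An inhomogeneous space has at most two hidden symmetries in the quaternionic case, and at most one in the Kähler case. The spaces that reach these bounds are classified by quadratic maps between spheres and originate from six dimensions. We also obtain the full isometry algebra of the one-loop deformed quaternionic metric for every prepotential.

## 1. Introduction

When a supergravity theory is reduced on a circle, its scalar manifold grows and so does its symmetry algebra. For eight supercharges, the step from five to four dimensions defines the **r** map, from special real to special Kähler manifolds. The step from four to three dimensions defines the **c** map, from a special Kähler manifold $M$ of complex dimension $n$ to a quaternionic manifold of real dimension $4n+4$ [3]. Most of the new symmetries are remnants of gauge and coordinate transformations. The others are called *hidden*.

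De Wit, Vanderseypen and Van Proeyen analyzed this structure in [1,2,4], building on [5]. The algebras produced by the two maps are graded,

$$\mathcal W=\mathcal W_-+\mathcal W_0+\mathcal W_+,\qquad \mathcal V=\mathcal V_{-1}+\mathcal V_{-1/2}+\mathcal V_0+\mathcal V_{1/2}+\mathcal V_1,$$

and the hidden symmetries are the generators of negative degree. We count them by $N_K=\dim\mathcal W_-$ and $N_Q=\dim\mathcal V_{-1/2}$. These authors derived the conditions for hidden symmetries to exist, with the bounds $N_K\le n$ and, for non-symmetric spaces, $N_Q\le n+1$. They solved the conditions for the homogeneous spaces in the image of the **r** map. For $n\ge2$ these spaces, called $L(q,P,\dot P)$, are exactly the ones given by the cubic polynomials [6]

$$d=s\,(t^2-|x|^2)-t\,|y|^2+x^\mu\varphi_\mu(y),\qquad \varphi_\mu(y)=y^T\gamma_\mu y, \tag{1}$$

where $x\in\mathbb R^{q+1}$, $y\in\mathbb R^r$, $n=3+q+r$, and the real symmetric matrices $\gamma_\mu$ obey

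$$\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}. \tag{2}$$

The homogeneous case is by now settled. The resulting correction of Alekseevskiĭ's list was confirmed by Cortés [7], and the theorem of Böhm and Lafuente [8] shows that no homogeneous quaternionic space of negative curvature is missing (see [9] for recent work on these spaces). Much less is known without homogeneity. For cubic prepotentials the universally present isometries were studied in [10]. For the one-loop deformation of the **c** map [11], a group of isometries was constructed in [12,13], and the metric was shown to be inhomogeneous in [14]. The full group was found in [12] for $n=0$. To our knowledge, neither the general solution of the hidden-symmetry conditions nor the general isometry algebra of the deformed metric has been given.

Here we supply both. Besides (2), only one other condition on the matrices in (1) plays a role:

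$$\sum_\mu\varphi_\mu(y)^2=|y|^4 . \tag{3}$$

It says that $\varphi$ is a quadratic map from $S^{r-1}$ to $S^q$. We call two such maps *equivalent* when the null vectors $(|y|^2,\varphi(y))$ are related by a Lorentz transformation and a linear change of $y$. We call $\varphi$ a *Hurwitz–Radon map* when it is equivalent to

$$\varphi(y_+,y_-)=\big(|y_-|^2-|y_+|^2,\ 2\psi(y_+,y_-)\big), \tag{4}$$

with $\psi:\mathbb R^q\times\mathbb R^k\to\mathbb R^q$ bilinear, $k\geq1$, and $|\psi(y_+,y_-)|=|y_+||y_-|$.

All statements below are local and assume $n\ge1$ and a positive-definite metric. Completeness is not required. We write $\mathcal W$ for the duality algebra of any $M$, and call $M$ homogeneous when $\mathcal W$ has an open orbit.

**Theorem 1.** *Let $M$ be the image under the **r** map of a cubic $d$ in $n\ge2$ variables. Then $N_K\ge1$ if and only if $d$ can be brought into the form (1) with (2) or (3). If $N_K\ge2$, then $M$ is homogeneous. The cubics with $N_K=1$ and $M$ inhomogeneous correspond one-to-one, up to equivalence, to the quadratic maps between spheres that are neither constant nor Hurwitz–Radon maps.*

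**Theorem 2.** *Let $M$ be any special Kähler manifold. Its image under the **c** map has a hidden symmetry if and only if, in some real symplectic frame, the prepotential is quadratic or equals $d(X)/X^0$ with $d$ a real cubic. If $M$ is inhomogeneous, then $\mathcal V_{-1}=0$ and $N_Q\le2$, with $N_Q=N_K+1$ in the cubic case.*

**Theorem 3.** *For any $M$ and any non-zero deformation parameter, the isometry algebra of the one-loop deformed metric is exactly $\mathcal W\ltimes\mathfrak{heis}_{2n+3}$.*

For inhomogeneous spaces the bounds $n$ and $n+1$ are thus replaced by 1 and 2, and both are attained. Moreover, the Clifford classification no longer needs a transitive group as input. Three hidden symmetries of the quaternionic space already force $M$ to be a minimal coupling, the cubic model with $n=1$, or one of the $L(q,P,\dot P)$.

Several of our tools are borrowed. The decomposition in section 3 is modelled on the theory of Siegel domains [15]. The use of polynomials on twistor space is familiar for symmetric spaces [16], as is the relation between $SL(k,\mathbb R)$ subgroups and a higher-dimensional origin [17]. Condition (3) is known from six-dimensional supergravity [18,19]. What we show is that these structures are forced on any space with a hidden symmetry.

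## 2. Special Kähler geometry

Let $H$ be a real symplectic space with coordinates $\xi=(X^I,F_I)$, $I=0,\dots,n$, and form $\langle\xi,\xi'\rangle=X^IF'_I-F_IX'^I$. A special Kähler manifold is the projectivization of a connected complex Lagrangian cone $L\subset H_{\mathbb C}$. In a suitable frame $L$ is given by $F_I=\partial F/\partial X^I$. We absorb the factor $i$ used in [1] into the prepotential $F$. Quadratic prepotentials, the minimal couplings, correspond to $L$ being open in a linear subspace.

Let $T$ be the tangent space of $L$ at $\Omega$. Positivity of the kinetic terms means that the hermitian form

$$(w,w')=i\langle w,\bar w'\rangle$$

has signature $(1,n)$ on $T$, with $(\Omega,\Omega)>0$. The Kähler potential is $-\ln(\Omega,\Omega)$. We use two elementary facts repeatedly.

**(a)** Since the form is non-degenerate on $T$, we have $H_{\mathbb C}=T\oplus\bar T$. Hence no non-zero real linear function vanishes on $L$, and neither does a product of such functions.

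**(b)** For a non-degenerate symmetric or hermitian form with one positive direction, a totally null subspace has dimension at most one. On the orthogonal complement of a null vector the form is negative semi-definite, and its kernel is spanned by that vector.

The duality algebra $\mathcal W$ consists of the real quadratic forms $Q$ on $H$ that vanish on $L$ [2]. They act by

$$\delta X^I=\partial Q/\partial F_I,\qquad \delta F_I=-\partial Q/\partial X^I .$$

**Lemma 1.** *A real cubic form $G$ on $H$ whose first derivatives all belong to $\mathcal W$ is zero.*

To see this, regard $G$ as a symmetric trilinear form, so that $G(\cdot,\Omega,\Omega)=0$ on $L$. Differentiating once and twice along $L$ gives, for $w,w'\in T$,

$$G(\cdot,\Omega,w)=0,\qquad G(\cdot,w,w')=-G(\cdot,\Omega,\Omega''),$$

where $\Omega''$ is a second derivative of $\Omega$. By the first equation and its conjugate, $G(\bar\Omega,\Omega,\cdot)$ vanishes on $T$ and on $\bar T$, hence identically. The second equation then gives $G(\bar\Omega,w,w')=0$. Since also $G(\bar\Omega,\bar w,\cdot)=0$, we find $G(\bar\Omega,\cdot,\cdot)=0$ for all $\Omega\in L$. Thus $G=0$ by (a).

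**Lemma 2.** *Let a finite-dimensional real Lie algebra $\mathfrak a$ be graded by the eigenvalues of one of its elements, and let $j>0$. Suppose that every non-zero $Y\in\mathfrak a_{-j}$ has a commutator that is not nilpotent in some finite-dimensional representation. Then $\mathfrak a_{-j}$ meets the radical trivially. Moreover, every such $Y$ belongs to an $\mathfrak{sl}_2$ triple $(e,h,Y)$ with $e\in\mathfrak a_j$, $h\in\mathfrak a_0$ and $[h,Y]=-2Y$.*

Indeed, commutators with elements of the radical are nilpotent in every finite-dimensional representation, which proves the first claim. There is a Levi subalgebra invariant under the grading [20], and it must then contain $\mathfrak a_{-j}$. The Jacobson–Morozov theorem gives a triple in this subalgebra. Taking homogeneous components and applying Morozov's lemma [20] makes the triple graded.

## 3. Special real geometry

Now take $F=d(X)/X^0$, where $d$ is a real cubic on $E=\mathbb R^n$, and put $z^A=X^A/X^0$. We also write $d$ for the associated trilinear form. The Kähler potential is $-\ln d(\mathrm{Im}\,z)$. Positivity means that $\mathrm{Im}\,z$ is a *hyperbolic point*: there $d>0$ and the Hessian of $d$ has signature $(1,n-1)$. In particular, no directional derivative of $d$ vanishes identically. For these spaces $\mathcal W$ is the full isometry algebra [21].

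The cone $L$ is invariant under the scaling with weights $(3,1,-1,-3)$ for $(X^0,X^A,F_A,F_0)$. Quadratic forms of weight $\pm4$ or $\pm6$ factorize, so by (a) only three weights occur in $\mathcal W$. The space $\mathcal W_+\cong E$ consists of the real translations of $z$. The space $\mathcal W_0$ consists of the linear maps that rescale $d$. An element $K_a$ of $\mathcal W_-$ is a form $(a\cdot X)F_0+D^{AB}F_AF_B$, and it vanishes on $L$ precisely when

$$D(\nabla d,\nabla d)=(a\cdot z)\,d(z). \tag{5}$$

Its action is

$$K_az=2D\nabla d-(a\cdot z)z,\qquad K_aX^0=a\cdot X,\quad K_a^2X^0=2D(a,F),\quad K_a^3X^0=-2D(a,a)F_0 . \tag{6}$$

For imaginary $z$ the vector $K_az$ is real. Hence $M$ is homogeneous exactly when $\mathcal W_0$ has an open orbit in $E$, which is the situation classified in [6].

The tensor $D$ is fixed by $a$ [2,5], as we briefly rederive. At a hyperbolic point $z_0$ with $d(z_0)=1$, choose coordinates $z=\tau z_0+w$ such that $d=\tau^3-\tau|w|^2+p(w)$. Let $\sharp$ raise indices with the metric $-\partial^2\ln d$ at $z_0$, so that $(\pi_0,\vec\pi)^\sharp=(\pi_0/3,\vec\pi/2)$. The terms of order $\tau^4$, $\tau^3$ and $\tau^2$ in (5) give

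$$D(\pi,\pi)=\tfrac19a_0\pi_0^2-\tfrac16\pi_0\,\vec a\cdot\vec\pi-\tfrac1{12}a_0|\vec\pi|^2+\tfrac18\,\vec a\cdot\nabla p(\vec\pi)=3\,d(a^\sharp,\pi^\sharp,\pi^\sharp). \tag{7}$$

Let $\mathcal A\subset E^*$ be the space of those $a$ for which (5) has a solution. It is invariant under $\mathcal W_0$ and has dimension $N_K$. We define the *rank* $\mu\in\{1,2,3\}$ of a non-zero $a\in\mathcal A$ as the largest integer with $K_a^\mu X^0\neq0$. By (6) and (7),

$$\mu=1\iff d(a^\sharp,a^\sharp,\cdot)=0,\qquad \mu=3\iff d(a^\sharp)\ne0. \tag{8}$$

The commutator of the translation by $b$ with $K_a$ multiplies $X^0$ by $a\cdot b$. Lemma 2 therefore supplies a graded triple $(e,h,K_a)$. Since $\mathcal W_+$ is annihilated by $e$ and there are only three degrees, $E$ splits into eigenspaces $E_0+E_1+E_2$ of $h$ with eigenvalues $0,1,2$. Furthermore, $(\mathrm{ad}\,K_a)^2$ embeds $E_2$ in $\mathcal W_-$.

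Assign degree $i$ to the coordinates on $E_i$, which have $h$-weight $-i$. The function $X^0$ is a highest-weight vector of weight $\mu$, so $F_0$ has weight $-\mu$. It follows that $d(z)=-F_0/X^0$ has degree $2\mu$ and that $a\cdot z$ has degree 2. By (5), $D$ has components only in those $E_i\otimes E_j$ with $i+j=2\mu-2$.

**Rank three.** Here $d$ has degree 6, so $E=E_2$ and $\mathcal A=E^*$. If $n\ge2$, the restriction of $d$ to a plane through $z_0$ is not a cube and thus has a simple real zero. By (8), $\mathcal A$ then also contains an element of rank two.

In the other two cases $d$ is at most linear in the coordinates of one of the eigenspaces, namely $E_2$ for $\mu=1$ and $E_0$ for $\mu=2$. This eigenspace is non-zero. For $\mu=1$ this holds because $a\ne0$. For $\mu=2$ it holds because $D(a,\cdot)\neq0$ and $D$ pairs $E_2$ only with $E_0$. The eigenspace is totally null for the Hessian, so by (b) it is a line, with coordinate $s$. Thus

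$$d=s\,\eta(b)-y^T\Gamma_b\,y . \tag{9}$$

Here $y\in E_1$, the vector $b$ lies in the remaining eigenspace, $\eta\ne0$ is a quadratic form, and $\Gamma_b$ is a symmetric matrix linear in $b$. The space $E_1$ is orthogonal to the null vector $\partial_s$. By (b), $\Gamma_b$ is therefore positive definite at every hyperbolic point.

**Rank two.** Write $D(\nabla d,\nabla d)=\partial_sd\;\partial_\nu d+\frac14\Sigma(\partial_yd,\partial_yd)$, with $\nu\in E_2$ and $\Sigma$ symmetric. Equation (5) becomes

$$a\cdot b=2\eta(\nu,b),\qquad \Gamma_b\Sigma\Gamma_b=\eta(b)\Gamma_\nu-2\eta(\nu,b)\Gamma_b . \tag{10}$$

The condition $D(a,\cdot)\ne0$ means that $\eta(\nu)\ne0$. Linearizing (10) at $b=\nu$ gives

$$\Gamma_b\Sigma\Gamma_\nu+\Gamma_\nu\Sigma\Gamma_b=-2\eta(\nu)\Gamma_b .$$

A vector $y$ in the kernel of $\Gamma_\nu$ thus has $y^T\Gamma_by=0$ for all $b$, and must vanish. So $\Gamma_\nu$ is invertible, and (10) reads $\Gamma_b\tilde\Gamma_b=\eta(b)\mathbf 1$ with $\tilde\Gamma_b$ linear in $b$.

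Choose a hyperbolic point whose component $b_0$ has $\eta(b_0)\ne0$. Redefine $s$ and $y$ so that $\eta(b_0)=1$ and $\Gamma_{b_0}=\mathbf 1$. Put $b=tb_0+x$ with $x$ orthogonal to $b_0$, and write $\Gamma_b=t-\gamma_x$. Comparing powers of $t$ gives $\tilde\Gamma_b=t+\gamma_x$ and $\gamma_x^2=-\eta(x)$.

If $E_1\neq0$, the symmetry of $\gamma_x$ implies $\eta(x)\le0$. Equality for some $x\ne0$ would give $\gamma_x=0$ and make $d$ independent of that direction. If $E_1=0$, the signature of the Hessian directly gives $\eta(x)<0$. In either case we have obtained (1) with (2).

**Rank one.** We may take $a\cdot z=s$, and $D$ involves only the $b$-derivatives. Write $y^T\Gamma_by=b\cdot\Gamma(y)$. The three powers of $s$ in (5) give

$$4\eta D\eta=\eta,\qquad 4D(\eta b,\Gamma(y))=b\cdot\Gamma(y),\qquad D(\Gamma(y),\Gamma(y))=0 .$$

By the second equation, a vector in the kernel of $\eta$ would drop out of $d$. Hence $\eta$ is invertible, $D=\frac14\eta^{-1}$, and $\Gamma(y)$ is null. Consequently

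$$d=s\,\eta\Big(b-\frac{\eta^{-1}\Gamma(y)}{2s}\Big).$$

This is invariant under the linear maps $y\to y+sk$, $b\to b+\eta^{-1}\big(\Gamma(k,y)+\frac s2\Gamma(k)\big)$, with $k\in E_1$. We can therefore move a hyperbolic point with $s\ne0$ to a point $(s,b_0,0)$, and rescale $s$ so that $\eta(b_0)=1$. Hyperbolicity at this point says that $\eta$ is Lorentzian and $\Gamma_{b_0}>0$. Normalizing $\Gamma_{b_0}=\mathbf 1$ gives (1) with (3).

Conversely, (1) is hyperbolic at $s=t=1$, $x=y=0$. Direct expansion gives

$$\partial_sd\,\partial_td-\tfrac14|\partial_yd|^2=2t\,d\quad\text{under (2)},\qquad (\partial_td)^2-|\partial_xd|^2=4s\,d\quad\text{under (3)}. \tag{11}$$

These are solutions of (5), of rank two and rank one respectively. This proves the first statement of Theorem 1.

If all non-zero elements of $\mathcal A$ have rank one, then by (8) the space $\mathcal A^\sharp$ is totally null for the Hessian, so $N_K\le1$. Hence $N_K\ge2$ implies that an element of rank two exists, and $d$ takes the form (1) with (2). This proves the second statement.

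**The homogeneous solutions of (3).** For $r=0$ the space is homogeneous, and we count this case among the constant maps. Let $r\geq1$, so that $q\geq0$. By (11), a homogeneous solution has hidden symmetries of both rank one and rank two. For solutions of (3), homogeneity is therefore equivalent to $N_K\ge2$.

Assume $N_K\geq2$, and define $\sharp$ at $s=t=1$, $x=y=0$, where the metric is $ds^2+2(dt^2+dx^2+dy^2)$. By the grading, $\mathcal A$ contains a non-zero form $a$ that depends only on $y$ or only on $b=(t,x)$. Since $\mathcal A$ is $\mathcal W_0$-invariant, it contains all first derivatives of

$$K_a(a\cdot z)=2\,\partial_{\hat a}d-(a\cdot z)^2,\qquad \hat a=\big(\nabla d(a^\sharp)\big)^\sharp .$$

If $a$ depends on $y$, then $\hat a$ is a non-zero null vector in $b$-space, and the $s$-derivative is the null form $4\eta(\hat a,b)$. If $a$ depends on $b$ and is not null, then $\hat a$ is a non-zero multiple of $\partial_s$. The $b$-derivatives then show that $\mathcal A$ contains every form in $b$. In all cases $\mathcal A$ contains a null form in $b$, which we rotate to $u=t+x^1$.

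Put $v=t-x^1$ and let $x'$ denote the other $q$ components of $x$. Then

$$\eta=uv-|x'|^2,\qquad \Gamma_b=uA+vB-2x'\cdot C,$$

with $A,B\ge0$ and $A+B=\mathbf 1$. Condition (3) reads $(y^TAy)(y^TBy)=|y^TCy|^2$. By (7), the tensor belonging to $u$ is $D(\pi,\pi)=\pi_s\pi_v-\frac14\pi_y^TA\pi_y$, and (5) becomes

$$\Gamma_bA\Gamma_b=u\,\Gamma_b-\eta(b)B . \tag{12}$$

The $u^2$ term gives $A^3=A$. So $A$ and $B$ are complementary projectors, onto components $y_+$ and $y_-$. If $B=0$, the map $\varphi$ is constant on the sphere. Otherwise $\psi=y^TCy$ is bilinear in $y_+$ and $y_-$, with $|\psi|=|y_+||y_-|$. The terms of (12) quadratic in $x'$ give

$$4(x'\cdot C)A(x'\cdot C)=|x'|^2B .$$

For unit $y_-$, the transpose of the isometry $\psi(\cdot,y_-)$ is therefore an isometry too. Hence $y_+$ has $q$ components and $\varphi$ has the form (4). Conversely, constant maps and the maps (4) satisfy (12), so they have $N_K\ge2$.

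Finally, equivalent maps clearly give equivalent cubics. If $N_K=1$, the cubic determines $(a,D)$ up to scale. The tensor $D$ determines the $b$-space and its light cone, and the $b$-derivatives of $d$ on $\ker a$ determine $\Gamma(y)$. Thus $d$ determines the class of $\varphi$. This completes the proof of Theorem 1.

## 4. Special quaternionic manifolds

The quaternionic manifold associated with $M$ has the further real coordinates $\rho$, $\sigma$ and $\zeta\in H$. Its metric depends on a real parameter $c$, which vanishes for the undeformed **c** map. Instead of the metric we use two published facts about its twistor space.

First, the twistor space carries a holomorphic contact form with values in a line bundle of degree two on each fibre. Contraction with this form identifies the complexified isometry algebra with the space of holomorphic sections of the bundle [22].

Second, explicit coordinates are known [23] (see also [10]). Let $\lambda$ be the fibre coordinate, and scale $\Omega\in L$ so that $2(\Omega,\Omega)=\rho+c$. With suitable constant normalizations,

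$$\xi=\zeta+\lambda^{-1}\Omega-\lambda\bar\Omega,\qquad \alpha=\sigma+\langle\zeta,\lambda^{-1}\Omega-\lambda\bar\Omega\rangle+ic\ln\lambda \tag{13}$$

are local holomorphic coordinates for $\lambda\ne0,\infty$. When the line bundle is trivialized by a section with simple zeros at $\lambda=0$ and $\infty$, the contact form is $\Theta=d\alpha-\langle\xi,d\xi\rangle$.

Complexified Killing vectors therefore correspond to holomorphic functions $f(\xi,\alpha)$ with the following property:

$$\text{after substituting (13), } f \text{ contains only the powers } \lambda^{-1},\ 1,\ \lambda. \tag{14}$$

The functions $1$ and $2\langle x,\xi\rangle$, with $x\in H$, give the Heisenberg generators

$$Z=\partial_\alpha,\qquad T_x=\partial_x+\langle x,\xi\rangle\partial_\alpha .$$

These preserve $\Theta$, so their commutators with the Killing vector of $f$ correspond to $Zf$ and $T_xf$. The solutions of (14) thus form a finite-dimensional space on which $Z$ and $T_x$ act by constant matrices. They are matrix elements of a representation of the complex Heisenberg group, which acts simply transitively on the $(\xi,\alpha)$-space. In particular they extend to entire functions of $(\xi,\alpha)$. Since $Z$ is a commutator in a nilpotent algebra, it acts nilpotently, so every solution is polynomial in $\alpha$.

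**The undeformed metric.** For $c=0$ the function $-\alpha$ is a solution. It gives the scaling generator $\epsilon^0=-\frac12\xi\cdot\partial_\xi-\alpha\partial_\alpha$. As $[\epsilon^0,T_x]=\frac12T_x$, the $T_x$ also act nilpotently, and all solutions are polynomials. Real Killing vectors correspond to real polynomials. Giving $\xi$ weight 1 and $\alpha$ weight 2, the solutions of weight $k$ form $\mathcal V_{1-k/2}$.

A quadratic form $Q(\xi)$ satisfies (14) exactly when $Q(\Omega)=0$. We recover the known result [4]

$$\mathcal V_1=\mathbb RZ,\qquad \mathcal V_{1/2}=H^*,\qquad \mathcal V_0=\mathbb R\epsilon^0+\mathcal W .$$

An element $Y\in\mathcal V_{-1/2}$ has $f=\alpha\,\ell(\xi)+G(\xi)$, with $\ell$ linear and $G$ cubic. The coefficient of $\lambda^{-2}$ vanishes exactly when

$$Q_x\equiv\partial_xG+\langle x,\xi\rangle\,\ell\ \in\ \mathcal W\qquad\text{for all }x\in H. \tag{15}$$

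Equivalently,

$$\partial G/\partial F_I=\ell\,X^I,\qquad \partial G/\partial X^I=-\ell\,F_I\qquad\text{on }L. \tag{16}$$

By Euler's identity this implies $G(\Omega)=0$, which removes the $\lambda^{-3}$ term. The positive powers give the conjugate equations. So (16) is necessary and sufficient.

By Lemma 1, $Y$ is determined by $\ell=[Z,Y]$. The forms $\ell$ that occur make up a $\mathcal W$-invariant space $U\subset H^*$ of dimension $N_Q$. Furthermore, $[T_x,Y]$ corresponds to $\alpha\,\ell(x)+Q_x$ and has eigenvalue $-\ell(x)$ on $Z$. Hence Lemma 2 applies to $\mathcal V_{-1/2}$.

Only the constants are annihilated by all $T_x$. Repeated commutators with the $T_x$ therefore show two things: the radical contains no element of negative degree, and every non-zero ideal contains $Z$. In the semisimple quotient opposite degrees have equal dimensions, so no degree below $-1$ occurs. If $\mathcal V_{-1}\ne0$, then $Z$ lies outside the radical, which must then vanish. In agreement with [4], we conclude that

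$$\mathcal V_{-1}\ne0\quad\Longrightarrow\quad \mathcal V\text{ is simple and }N_Q=2n+2 . \tag{17}$$

**The deformed metric.** Let $c\neq0$ and let $f$ be a solution, extended to an entire function as above. By analytic continuation it represents the same section on all branches of $\ln\lambda$. Going once around $\lambda=0$ therefore gives

$$f(\xi,\alpha-2\pi c)=f(\xi,\alpha).$$

A periodic polynomial is constant, so $f$ does not depend on $\alpha$.

For functions of $\xi$ alone, condition (14) does not involve $c$. The range of the scale of $\Omega$ is immaterial by analyticity. So $f$ is also a solution for $c=0$. It is then a polynomial, and its homogeneous parts and their derivatives are solutions as well. By Lemma 1 its degree is at most two.

Conversely, constants, linear forms and elements of $\mathcal W$ satisfy (14) for every $c$. This proves Theorem 3. In particular, the Killing vectors constructed in [12], together with the Heisenberg algebra, are all there are. They preserve $\rho$, so the cohomogeneity is that of $\mathcal W$ on $M$ plus one, which extends the result of [14].

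## 5. Quaternionic spaces with hidden symmetries

We return to $c=0$ and suppose that $N_Q\ge1$. For a non-zero $Y\in\mathcal V_{-1/2}$, choose a graded triple $(e,h,Y)$. The generator $Z$ is a highest-weight vector, and its weight $m\ge1$ is the largest integer with $(\mathrm{ad}\,Y)^mZ\ne0$. We have $h=m\epsilon^0+h'$ with $h'\in\mathcal W$.

The space $\mathcal V_{1/2}=H^*$ is the sum of the line through $\ell=[Z,Y]$, which has weight $m-2$, and the kernel of $\mathrm{ad}\,e$, on which the weights are non-negative integers. The symplectic form pairs weight $j$ with weight $m-j$.

**Reduction to $m\le2$.** Suppose first that $\mathcal V_{-1}=0$. Then $m\le3$, and the weights in $H^*$ are at most 2. If $m=3$, the pairing shows that weight 0 is absent from $H^*$. But $[Z,(\mathrm{ad}\,Y)^3Z]$ has weight 0, and it is non-zero because $\mathrm{ad}\,Z$ is injective on $\mathcal V_{-1/2}$. So $m\le2$.

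If $\mathcal V_{-1}\ne0$, then $\mathcal V$ is simple. Choose restricted roots such that $\epsilon^0$ is dominant. Then $Z$ spans the space of the highest root $\theta$. Since $\mathrm{ad}\,Z$ maps $\mathcal V_{-1/2}$ onto $\mathcal V_{1/2}$, the roots $\beta$ of degree $\frac12$ are those with $2(\beta,\theta)=|\theta|^2$. A root vector $Y$ for $-\beta$ has $m=|\theta|^2/|\beta|^2$.

In every irreducible root system of rank at least two, some such $\beta$ has $m\le2$. One takes $e_1-e_2$ for the types $C$ and $BC$, and a long root otherwise. In rank one, the multiplicities $2n+2$ and $1$ force $\mathcal V=\mathfrak{su}(n+2,1)$ and $\mathcal W=\mathfrak u(n+1)$. The common zeros of these quadratic forms are two linear Lagrangian subspaces, so $L$ would be linear and there is nothing to prove.

**The case $m=1$.** The weights in $H^*$ are $-1,0,1,2$, and the extreme ones occur once. Choose symplectic coordinates $X^0=\ell,\ X^A,\ F_A,\ F_0$ with these weights. The cubic $G$ has the same $h'$-eigenvalue as $\ell$, so

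$$G=\kappa\,(X^0)^2F_0+X^0F_A\,J^A{}_BX^B-2\,d(X^1,\dots,X^n),$$

with real $\kappa$, $J$ and $d$. The first half of (16), together with (a), gives $\kappa=1$ and $J=\mathbf 1$. The second half then gives

$$F_A=\frac{\partial_Ad}{X^0},\qquad F_0=-\frac{d}{(X^0)^2}. \tag{18}$$

Thus $F=d(X)/X^0$.

**The case $m=2$.** The weights are $0,1,2$. Denote the corresponding coordinates by $X$, $y$ and $F$, with $k$, $2p$ and $k$ components, so that $n+1=k+p$. The element $h'$ shows that $X\cdot F=0$ on $L$.

The linear forms in $F$ are highest-weight vectors, and $\mathrm{ad}\,Z\,(\mathrm{ad}\,Y)^2$ maps them injectively to the linear forms in $X$. Hence every linear form $\ell(X)$ belongs to $U$. We denote the associated generator by $Y_\ell$ and its cubic by $G_\ell$. The non-zero element $(\mathrm{ad}\,Y)^2Z$ has weight $-2$, so it is a quadratic form $\eta(X)\in\mathcal W$.

At a generic point of $L$, the flow of $\eta$ gives a non-zero vector $w=(0,0,\eta X)\in T$. The subspace $X=y=0$ is totally null for the hermitian form, so by (b) it meets $T$ in $\mathbb Cw$. Because $T$ is Lagrangian, this intersection is the annihilator of $dX(T)$. Therefore $X$ ranges over an open piece of the hypersurface $\eta=0$. By (a), $\eta$ is irreducible over $\mathbb R$. It follows that every real quadratic form in $X$ that vanishes on $L$ is a multiple of $\eta$.

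By its weight, $G_\ell$ contains only terms of the types $XXF$ and $Xyy$. The $F$-derivatives in (16) now give

$$G_\ell=\ell(X)\,X\cdot F+\eta(X)\,\nu_\ell\cdot F+g_\ell(X;y),$$

where $\nu_\ell$ is a real vector and $g_\ell$ is linear in $X$ and quadratic in $y$. For $x$ in the $X$-directions, (15) reads

$$Q_x=\ell(x)\,X\cdot F+2\ell(X)\,x\cdot F+2\eta(x,X)\,\nu_\ell\cdot F+g_\ell(x;y)\in\mathcal W . \tag{19}$$

The derivative of (19) along $w$ must vanish on $L$. This gives $\eta(x,X)\,[\ell(X)+\eta(\nu_\ell,X)]=0$, so by (a)

$$\ell=-\eta(\nu_\ell,\cdot). \tag{20}$$

Since $\ell$ is arbitrary, $\eta$ is non-degenerate and $\nu_\ell$ takes all values.

Writing $\ell=\langle v,\cdot\rangle$, the element $(\mathrm{ad}\,Y_\ell)^2Z$ is proportional to $Q_v=\eta(\nu_\ell)\,\eta(X)$. If $\eta$ is indefinite, we choose $\nu_\ell$ null. Then $Y_\ell$ has $m=1$, and the prepotential is cubic.

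There remains the case of definite $\eta$, where $k\ge2$ by (a). The space $T'=T\cap\ker dX$ has dimension $p+1$ and is orthogonal to the null vector $w$. On $T'$ the hermitian form depends only on the $y$-components. By (b), the projection $\Lambda$ of $T'$ to $y$-space is a $p$-dimensional Lagrangian subspace on which the hermitian form is negative definite.

Let $S_\ell(X)$ be the infinitesimal symplectic transformation of $y$-space generated by $g_\ell(X;\cdot)$. The $y$-components of (16) say that

$$S_\ell(X)\,y=\ell(X)\,y\qquad\text{on }L .$$

Differentiating along $T'$ shows that $S_\ell(X)=\ell(X)$ on $\Lambda$. An eigenspace of $S_\ell(X)$ with non-zero eigenvalue is isotropic, so it cannot be larger than $\Lambda$. Hence

$$y\in\Lambda=\Lambda(X)\equiv\bigcap_\ell\ker\big(S_\ell(X)-\ell(X)\big). \tag{21}$$

For $k=2$, the equation $\eta(X)=0$ confines $X$ to a fixed complex line. Then $X\cdot F=0$ confines $F$ to a fixed line, and (21) confines $y$ to a fixed $p$-plane. So $L$ is linear.

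For $k\ge3$ we obtain a contradiction. By (19) and (20), the elements $Q_x-\ell(x)X\cdot F$ of $\mathcal W$ act on $X$ as

$$\delta X=2\eta(x,X)\,\nu_\ell-2\eta(\nu_\ell,X)\,x,$$

and on $y$ by real symplectic transformations. They generate all rotations of $X$. The real and imaginary parts of a null vector $X$ are orthogonal, so for $k\ge3$ some rotation takes $X$ to $\bar X$. Since $G_\ell$ is determined by $\ell$, the assignment (21) is equivariant. A real symplectic map thus takes $\Lambda(X)$ to $\Lambda(\bar X)=\overline{\Lambda(X)}$.

Such a map preserves the hermitian form, whereas complex conjugation reverses its sign. Hence $p=0$. Equation (19) then shows that $F=\tau\,\eta X$ on $L$, and by dimension $\tau$ is an independent coordinate. We find

$$(\Omega,\Omega)=2\,\mathrm{Im}\,\tau\;\eta(X,\bar X).$$

At fixed $\tau$ the Kähler metric is minus the Fubini–Study metric of a quadric of dimension $k-2\ge1$. This violates positivity.

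We have shown that a hidden symmetry forces the prepotential to be quadratic or cubic. Conversely, quadratic prepotentials give the symmetric spaces $U(n+1,2)/(U(n+1)\times U(2))$ [1,3]. For cubic prepotentials, the polynomial $G$ found for $m=1$ solves (16), so that $X^0\in U$.

**Counting the hidden symmetries.** Let $M$ be inhomogeneous with $N_Q\geq1$. Its prepotential is then cubic, and $n\ge2$. The space $U$ is graded by the weights of $(X^0,X^A,F_A,F_0)$, and we examine each weight in turn.

If $a\in\mathcal A$, then $K_aX^0=a\cdot X$ lies in $U$. Conversely, suppose that $a\cdot X\in U$. By its weight, the cubic has the form

$$G=X^0\big[(a'\cdot X)F_0+2D(F,F)\big]+\text{terms }X^AX^BF_C .$$

The $F_0$-derivative in (16) gives $a'=a$. The $X^0$-derivative then gives $(a\cdot X)F_0+D(F,F)=0$ on $L$, so $a\in\mathcal A$.

Next suppose that $\nu^AF_A\in U$. Acting with the translations shows that all first derivatives of $\partial_\nu d$ lie in $\mathcal A$. By Theorem 1, either $\mathcal A=0$, or $\mathcal A=\mathbb Rs$ and $d$ is linear in $s$. In the second case $\partial_\nu d$ would be a multiple of $s^2$. So in both cases $\partial_\nu d=0$, and $\nu=0$. Translations take $F_0$ to the forms $\nu^AF_A$, so $F_0\notin U$ either.

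Therefore $N_Q=N_K+1\le2$, and $\mathcal V_{-1}=0$ by (17). This proves Theorem 2. The results are collected in table 1.

| special Kähler space | $N_K$ | $N_Q$ |
|---|---|---|
| prepotential neither quadratic nor cubic in any frame | – | $0$ |
| cubic, $n\geq2$, not of the form (1) with (2) or (3) | $0$ | $1$ |
| (1) with (3), $\varphi$ neither constant nor Hurwitz–Radon | $1$ | $2$ |
| non-symmetric $L(q,P,\dot P)$ | $q+2$ | $q+4$ |
| symmetric | $n$ (cubic case) | $2n+2$ |

*Table 1: Hidden symmetries of the special geometries. The entries in the last two rows are taken from [2]. The one-loop deformation removes all hidden symmetries of the quaternionic space.*

The third row is far from empty. A Hurwitz–Radon map has $r>q$, so every non-constant map with $r\le q$ belongs to it. The simplest example has $n=7$:

$$d=s\,(t^2-x_1^2-x_2^2-x_3^2)-t\,(y_1^2+y_2^2)+x_1(y_1^2-y_2^2)+2x_2\,y_1y_2 .$$

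Adding further components to $x$ shows that the bounds $N_K\le1$ and $N_Q\le2$ are attained for every $n\ge7$. There is no smaller example. A non-constant map needs $r\ge2$ and $q\ge1$. For $r=2$ and $q=1$ it is a Laurent polynomial of unit modulus on the circle, hence a monomial, and so is equivalent to (4).

In contrast to the homogeneous spaces, the third row contains continuous families. The quadratic forms on symmetric $r\times r$ matrices $S$ that vanish on all $yy^T$ make up a space of dimension $r^2(r^2-1)/12$. Near $(\mathrm{tr}\,S)^2-\mathrm{tr}\,S^2$ they are Lorentzian. Taking such a form for $\eta^{-1}$, with $\Gamma(y)=yy^T$, gives a solution of (3) with $q+2=r(r+1)/2$, which is inhomogeneous for $r\ge3$. Two of these solutions are equivalent only if the forms are related by $GL(r,\mathbb R)$. For $r\ge4$ there are thus at least $r^2(r^2-13)/12$ moduli. We do not list all quadratic maps between spheres. That classical problem includes the open question of which sums-of-squares formulas exist [24].

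Table 1 also has a physical reading. The polynomial (9) arises in the circle reduction of six-dimensional supergravity with $q+1$ tensor and $r$ abelian vector multiplets, and (3) is the condition for that theory to be classically gauge invariant [18,19]. The first three rows therefore describe theories that originate, at the classical level, from four, five and six dimensions. For an inhomogeneous special quaternionic space, the number of hidden symmetries equals the number of dimensions by which the four-dimensional theory can be lifted.
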